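\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}

\theoremstyle{remark}
\newtheorem{remr}[thr]{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\trop{\operatorname{tropical\,\,rank\,}}
\def\Kap{\operatorname{Kapranov\,\,rank\,}}

\begin{document}

\title{A short proof of the separation between tropical matrix ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shitov proved that the tropical rank and the Kapranov rank of an $n\times n$ matrix can differ by $n-o(n)$. We give a short proof of his theorem: it suffices to take a generic positive matrix and replace a small random part of its entries by zeros. The resulting matrix has Kapranov rank $n-o(n)$ over every field, and its tropical rank is only polylogarithmic in $n$.
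\end{abstract}

\maketitle

In \textit{tropical} arithmetic, the sum of two real numbers is their minimum, and their product is their ordinary sum. The classical descriptions of the rank of a matrix are no longer equivalent in this setting, and Develin, Santos, and Sturmfels~\cite{DSS} began a systematic comparison of the functions they lead to. This note concerns two of them. The \textit{tropical rank} is defined in terms of non-singular submatrices, and the \textit{Kapranov rank} in terms of liftings to power series over a ground field $\mathbb{F}$; see Section~\ref{secprel}.

The tropical rank is at most the Kapranov rank, and the inequality can be strict~\cite{DSS}. The sizes and ranks for which this happens were studied in~\cite{CJR, DSS, Shbasis}. Kim and Roush~\cite{KR} showed that the gap is unbounded: their $n\times n$ matrices, built from projective planes, have tropical rank three and Kapranov rank at least of order $\sqrt{n}$. Shitov then obtained a gap of $n-o(n)$ over all ground fields by proving the following result.

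\begin{thr}[Theorem~3 in~\cite{Shsep}]\label{thrsh}
If $n>1000$ and $\alpha\in(0,0.1)$, then some $n\times n$ matrix $A$ satisfies
$$\trop(A)\leqslant\frac{4\sqrt{n}\ln n}{\alpha^2}\quad\mbox{and}\quad\Kap(A)\geqslant n(1-\alpha).$$
\end{thr}

The proof in~\cite{Shsep}, which is the only earlier one we know of, embeds a random $01$-matrix in a larger block matrix. The tropical rank of the block matrix is then estimated by a reduction to supertropical matrices, which relies on the Hungarian algorithm. We show that the blocks and the reduction can both be dropped, and that this improves the bound.

\begin{thr}\label{thrmain}
If $n\geqslant3$ and $\alpha\in(0,1)$, then some real $n\times n$ matrix $A$ satisfies
$$\trop(A)\leqslant\frac{25\ln n}{\alpha^4}\quad\mbox{and}\quad\Kap(A)\geqslant n(1-\alpha),$$
where the second inequality holds over every ground field.
\end{thr}

Theorem~\ref{thrsh} follows at once. The tropical rank of $A$ is also at most $n$, so it is at most the geometric mean of the two bounds, and for $n\geqslant5$ we get
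$$\trop(A)\leqslant\frac{5\sqrt{n\ln n}}{\alpha^2}\leqslant\frac{4\sqrt{n}\ln n}{\alpha^2}.$$
With $\alpha=1/\ln n$, Theorem~\ref{thrmain} gives matrices of Kapranov rank $n-o(n)$ and tropical rank at most $25(\ln n)^5$.

Several ingredients of the proof are known. The idea of filling a pattern of zeros with generic positive numbers and counting dimensions is due to Kim and Roush~\cite{KR}. Shitov~\cite{Shsep} chose the pattern at random and expressed the count in terms of transcendence degree; our Lemma~\ref{lemkap} is the argument of his Lemma~16, which we prove in full. The union bound in Section~\ref{secrand} is the usual one for \textit{fooling sets} in random Boolean matrices, see~\cite{DHS, PT}. Our contribution is the observation that these ingredients can be combined directly, because comparing the optimal permutation with its neighbors under transpositions is enough to control the tropical rank (Lemma~\ref{lemtrop}).

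\section{Preliminaries. The two rank functions}\label{secprel}

We write $A(i|j)$ for the $(i,j)$ entry of a matrix $A$. All our tropical matrices have finite real entries, and for such matrices the definitions below agree with those in~\cite{DSS, Shsep}.

\begin{defn}
A real $k\times k$ matrix $B$ is \textit{tropically non-singular} if exactly one permutation $\sigma$ minimizes the sum $B(1|\sigma_1)+\ldots+B(k|\sigma_k)$. The \textit{tropical rank} of $A$ is the maximal $k$ for which $A$ has a tropically non-singular $k\times k$ submatrix.
\end{defn}

Given a field $\mathbb{F}$, let $\F$ be the field of formal series $\sum_{e\in\R}a_et^e$ with coefficients in $\mathbb{F}$ and well-ordered support. The \textit{degree} of a non-zero series is the least exponent occurring in it. Degrees add under multiplication, and a non-empty finite sum of series with pairwise distinct degrees is non-zero.

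\begin{defn}
A \textit{lifting} of a real matrix $A$ is a matrix $L$ with non-zero entries in $\F$ such that $\deg L(i|j)=A(i|j)$ for all $i,j$. The \textit{Kapranov rank} of $A$ over $\mathbb{F}$ is the minimum of the ranks of its liftings.
\end{defn}

\section{Bounding the ranks in terms of zero entries}

The first lemma says that a generic matrix with few zeros has large Kapranov rank.

\begin{lem}\label{lemkap}
Assume that a real $n\times n$ matrix $A$ has $z$ zero entries, and that the other $n^2-z$ entries are linearly independent over $\mathbb{Q}$. Then $\Kap(A)\geqslant n-\sqrt{z}$ over every field $\mathbb{F}$.
\end{lem}

\begin{proof}
Let $L$ be a lifting of $A$, and let $\rho$ be its rank. Consider the $n^2-z$ entries of $L$ at the positions where $A$ is non-zero. Their degrees are linearly independent over $\mathbb{Q}$, so distinct monomials in these entries have distinct degrees. Hence no non-trivial $\mathbb{F}$-linear combination of such monomials vanishes, that is, these entries are algebraically independent over $\mathbb{F}$.

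On the other hand, up to permutations of rows and columns,
$$L=\begin{pmatrix}P&Q\\R&RP^{-1}Q\end{pmatrix}$$
with an invertible $\rho\times\rho$ block $P$. So all entries of $L$ lie in the field generated over $\mathbb{F}$ by the $n^2-(n-\rho)^2$ entries of $P,Q,R$. The transcendence degree of this field is at most the number of its generators, which gives $n^2-z\leqslant n^2-(n-\rho)^2$, or $\rho\geqslant n-\sqrt{z}$.
\end{proof}

The second lemma says that a large tropical rank restricts the positions of zeros.

\begin{lem}\label{lemtrop}
If a nonnegative matrix $A$ has tropical rank at least $m$, then there are distinct row indexes $i_1,\ldots,i_m$ and distinct column indexes $j_1,\ldots,j_m$ such that
\begin{equation}\label{eqpairs}
A(i_u|j_v)\mbox{ and }A(i_v|j_u)\mbox{ are not both zero, for all }u<v.
\end{equation}
\end{lem}

\begin{proof}
Take a non-singular submatrix of size $k\geqslant m$, and list its rows $i_1,\ldots,i_k$ and columns $j_1,\ldots,j_k$ so that the unique minimizing permutation is the identity. The transposition of $u$ and $v$ gives a strictly larger sum, so
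\[A(i_u|j_v)+A(i_v|j_u)>A(i_u|j_u)+A(i_v|j_v)\geqslant0.\qedhere\]
\end{proof}

\section{Constructing the matrix $A$}\label{secrand}

It remains to place the zeros so that there are few of them and~\eqref{eqpairs} never holds.

\begin{proof}[Proof of Theorem~\ref{thrmain}]
Put $q=\alpha^2/2$ and $m=1+\lceil6\ln n/q^2\rceil$. Fill an $n\times n$ matrix with $n^2$ positive numbers linearly independent over $\mathbb{Q}$, for instance the logarithms of distinct primes. Replace each entry by $0$ with probability $q$, independently of the others, and call the result $A$.

The expected number of zeros is $\alpha^2n^2/2$. By Markov's inequality, $A$ has more than $\alpha^2n^2$ zeros with probability at most $1/2$.

There are at most $n^{2m}$ ways to choose the indexes in Lemma~\ref{lemtrop}. For a fixed choice, the $m(m-1)/2$ pairs of positions in~\eqref{eqpairs} are disjoint, and each pair consists of two zeros with probability $q^2$. So the probability that some choice satisfies~\eqref{eqpairs} is at most
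$$n^{2m}(1-q^2)^{m(m-1)/2}\leqslant n^{2m}e^{-q^2m(m-1)/2}\leqslant n^{2m}n^{-3m}<1/2.$$

Therefore, there is an outcome $A$ in which neither of these two events occurs. Its Kapranov rank is at least $n-\alpha n$ over every field by Lemma~\ref{lemkap}, and its tropical rank is at most $m-1=\lceil24\ln n/\alpha^4\rceil\leqslant25\ln n/\alpha^4$ by Lemma~\ref{lemtrop}.
\end{proof}

This completes the proofs of both theorems. We close with a refinement that is not needed for either of them.

\begin{remr}
The bound $25\ln n/\alpha^4$ can be replaced by $13\ln n/\alpha^2$. In the proof of Lemma~\ref{lemtrop}, draw an arrow $u\to v$ whenever $u\neq v$ and $A(i_u|j_v)=0$. There is no directed cycle, since the corresponding cyclic permutation would give a sum not exceeding that of the identity. After renumbering the pairs $(i_u,j_u)$, every arrow goes from a smaller index to a larger one, so~\eqref{eqpairs} can be strengthened to
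$$A(i_v|j_u)\neq0\mbox{ for all }u<v.$$
For fixed indexes, this has probability $(1-q)^{m(m-1)/2}$. The proof above now works with $q$ in place of $q^2$ and bounds the tropical rank by $\lceil6\ln n/q\rceil\leqslant13\ln n/\alpha^2$. The same acyclicity argument appears in Section~2 of~\cite{KR} for submatrices whose minimal sum is zero, and triangular submatrices of random matrices are studied in detail in~\cite{IJR}.
\end{remr}

\end{document}
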